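\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[numbers,sort&compress,square]{natbib}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\up}{\mathsf{up}}
\newcommand{\down}{\mathsf{down}}
\newcommand{\test}{\mathsf{test}}
\newcommand{\step}{\mathsf{step}}
\newcommand{\seed}{\mathsf{seed}}

\title{\textbf{Expectation-enforcing strategies under imperfect monitoring}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An autocratic strategy fixes the expected discounted value of a function of the players' actions, whatever the opponent does. Dimou and McAvoy proved that, when actions are observed exactly, any such strategy can be replaced by one that mixes between two fixed mixed actions. We remove the assumption of exact observation. For every finite monitoring structure, public or private, we characterize the constraints that can be enforced at some discount factor. The condition can be checked in polynomial time, and one bit of memory always suffices. Passing to one bit may require a longer game, and we find the optimal bound on the increase when the enforcer's signal does not depend on her own action. No increase is needed if the monitoring satisfies a completeness condition, even in stochastic games. For independent observation channels, this condition is also necessary. In general, the theorem fails at a fixed discount factor: enforcement can require infinite memory, and it is undecidable whether enforcement is possible. As an application, we determine the relationships of slope greater than one that strategies of arbitrary memory can enforce in the noisy donation game.
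\end{abstract}

\section{Introduction}
How much of the outcome of a long interaction can one participant dictate? Press and Dyson \citep{PD} found that a player in the repeated prisoner's dilemma can impose a linear relationship on the two expected payoffs, using a ``zero-determinant'' strategy that remembers only the last round. The idea extends to discounted games \citep{HTS} and to general action spaces \citep{MH}. In its general form, player $X$ is given a function $\varphi$ of the joint action and seeks an ``autocratic'' strategy, under which the expected discounted average of $\varphi$ is zero against every strategy of player $Y$.

Dimou and McAvoy \citep[Theorem~2]{DM} showed that long memory does not help with this task. If any strategy is autocratic at discount factor $\lambda$, then so is a two-point reactive learning strategy. Such a strategy plays a weighted average of two fixed mixed actions, and it updates the weight from the opponent's last move. Their theorem assumes that the stage game is fixed and that actions are observed exactly. They list state-dependent payoffs and imperfect monitoring as open directions.

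Both directions have been studied for restricted classes of strategies. Under noise, the known results concern memory-one strategies \citep{HRZ,MI,MMI,UT}, and Ueda \citep{U22} asked for a necessary and sufficient condition in discounted games with imperfect monitoring. In games with several states, Palasciano \citep{Pal} obtained finite memory for a special class of enforceable values, and McAvoy et al.\ \citep{M25} gave a sufficient condition for enforcement. More recently, Ueda \citep{U26} proved that feedback between two modes is universal among pure strategies in undiscounted games with deterministic transitions. In another direction, Kangas \citep{Kan} lets the opponent choose when the game ends.

Noise removes the recursive structure on which the proof in \citep{DM} relies. If $X$ sees $Y$'s action, then her continuation strategy after each observation must itself fix the value of $\varphi$. If she sees only a signal, then only certain averages of her continuation strategies must do so, and their individual errors may cancel. This leaves two questions:
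\begin{itemize}
\item Which constraints can be enforced by a player who observes her opponent imperfectly?
\item Can she do better by remembering more of what she has seen?
\end{itemize}

Our main result, Theorem~\ref{thm:main}, answers the first question for every finite monitoring structure. It also shows that every enforceable constraint is enforced, in all sufficiently long games, by a strategy with two internal modes. Suppose that $X$'s signal has law $Q(\cdot\mid b)$ when $Y$ plays $b$, and let $\eta=\min_m\max_b Q(m\mid b)$. Then it is enough to multiply the expected number of future rounds, $\lambda/(1-\lambda)$, by $1/\eta$. Perfect monitoring has $\eta=1$, which recovers the theorem of Dimou and McAvoy. The factor $1/\eta$ is optimal when $\eta\leqslant1/2$, and it can be replaced by $1$ when $\eta>1/2$ (Proposition~\ref{prop:sharp}).

One would like to keep the same discount factor in every game. We prove that this is possible, even in stochastic games, when the monitoring is ``complete'' in a linear-algebraic sense (Theorem~\ref{thm:complete}). When the players observe each other through independent channels, completeness is exactly the right condition (Theorem~\ref{thm:iff}). The unrestricted statement is false. For every $\lambda\in(0,1)$, there is a repeated game with an autocratic strategy but with no two-point or finite-memory one, and for rational $\lambda$ the existence of an autocratic strategy is undecidable (Theorem~\ref{thm:infinite}). By contrast, existence for \emph{some} $\lambda$ can be decided in polynomial time (Proposition~\ref{prop:compute}).

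Several of our tools come from equilibrium theory. The use of extreme continuation values goes back to Abreu, Pearce, and Stacchetti \citep{APS}. Two-mode machines that keep the opponent indifferent underlie belief-free equilibria \citep{Pic,EV,EHO}, and Lemma~\ref{lem:verify} is the usual verification for such machines. Kandori \citep{Kandori} showed that it can help to create indifference only on average over private signals, which is the mechanism in Lemma~\ref{lem:copy}. What is new here is the comparison with \emph{all} strategies. For Theorem~\ref{thm:main}, it comes from testing $X$ against mixed actions of $Y$ that have negative weights.

Section~\ref{sec:background} sets up the model. Section~\ref{sec:short} proves the two positive theorems. Section~\ref{sec:limits} establishes their sharpness and treats computation. Section~\ref{sec:examples} gives two examples.

\section{Background and auxiliary results}\label{sec:background}

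\subsection{Games with signals and discounting}
Players $X$ and $Y$ have finite action sets $A$ and $B$ and finite signal sets $M$ and $N$. There is a finite set $\Omega$ of publicly observed states. In round $t\geqslant0$, in state $\omega_t$, the players simultaneously choose $a_t\in A$ and $b_t\in B$. Then $(\omega_{t+1},m_t,n_t)$ is drawn from $q(\cdot\mid\omega_t,a_t,b_t)$. Player $X$ sees $m_t$, and player $Y$ sees $n_t$. We denote marginals of $q$ by omitting arguments, and we extend functions of actions linearly to mixed actions.

A \emph{repeated game} has one state, which we drop from the notation. Monitoring is \emph{perfect} if $m_t=b_t$ and $n_t=a_t$, and \emph{public} if $m_t=n_t$. Player $Y$ is \emph{blind} if $|N|=1$. In a repeated game, we say that $X$ \emph{has channel} $Q$ if $q(m\mid a,b)=Q(m\mid b)$ for all $a$. We then discard signals that never occur and set
\[
\eta=\min_{m\in M}\max_{b\in B}Q(m\mid b)>0 .
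\]
The players have \emph{independent channels} if $q(m,n\mid a,b)=Q(m\mid b)\,Q'(n\mid a)$.

Throughout, $\lambda\in(0,1)$. We write $\mu(\lambda)=\lambda/(1-\lambda)$ for the expected number of rounds after the first.

\subsection{Behavioral and finite-mode strategies}
A behavioral strategy assigns a mixed action to each history of states, own actions, and own signals. By Kuhn's theorem, a private lottery over strategies is equivalent to a behavioral strategy.

A \emph{finite-mode strategy} of $X$ has a finite set of modes and an initial distribution on them. Its mixed action depends on the current mode and state. After each round, the next mode is drawn with probabilities that depend on the current mode and on $(\omega_t,a_t,m_t,\omega_{t+1})$. Every strategy that uses only a bounded number of past rounds has this form. A \emph{two-mode strategy} thus stores one bit. In a repeated game, a strategy is \emph{two-point} if all of its mixed actions lie on one line segment. This class includes the two-point reactive learning strategies of \citep{DM}.

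\subsection{Autocratic strategies}
Fix $\varphi:\Omega\times A\times B\to\R$. For a game starting in state $\omega$, let
\[
V_\omega(\sigma_X,\sigma_Y)=\E_{\sigma_X,\sigma_Y}\Big[(1-\lambda)\sum_{t\geqslant0}\lambda^t\varphi(\omega_t,a_t,b_t)\Big].
\]

\begin{definition}
A strategy $\sigma_X$ \emph{pins} $w$ at $\omega$ if $V_\omega(\sigma_X,\sigma_Y)=w$ for all $\sigma_Y$. We write $I_\omega$ for the set of values that can be pinned at $\omega$. A strategy is \emph{$(\varphi,\lambda)$-autocratic} if it pins $0$ at the initial state. If one exists, $\varphi\equiv0$ is \emph{$\lambda$-enforceable}. It is \emph{enforceable} if it is $\lambda$-enforceable for some $\lambda\in(0,1)$.
\end{definition}

\begin{lemma}\label{lem:interval}
Each $I_\omega$ is empty or a compact interval.
\end{lemma}
\begin{proof}
Lotteries give convexity. The strategies of $X$ form a countable product of simplices, which is compact, and each $V_\omega(\cdot,\sigma_Y)$ is continuous. Hence the pairs $(\sigma_X,w)$ for which $\sigma_X$ pins $w$ form a compact set, and $I_\omega$ is its projection.
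\end{proof}

\begin{lemma}\label{lem:first}
Suppose that $\sigma_X$ pins $w$ at $\omega$. Let $\tau$ be its first mixed action, and let $\sigma_X^{a,m,\omega'}$ be its continuation after $(a,m,\omega')$. Then
\[
F_{b,\omega',n}=\sum_{a,m}\tau(a)\,q(\omega',m,n\mid\omega,a,b)\,V_{\omega'}\big(\sigma_X^{a,m,\omega'},\sigma_Y\big)
\]
does not depend on $\sigma_Y$. Moreover, $w=(1-\lambda)\varphi(\omega,\tau,b)+\lambda\sum_{\omega',n}F_{b,\omega',n}$ for every $b\in B$.
\end{lemma}
\begin{proof}
Let $Y$ play $b$ and then follow a strategy that depends on $(\omega',n)$. Expanding the first round gives the stated equation, with each $F_{b,\omega',n}$ evaluated at the corresponding strategy. These strategies can be varied one at a time without changing $w$.
\end{proof}

\subsection{The correction condition for two modes}
The next lemma adapts the next-round correction condition of \citep{MH,DM} to signals and states.

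\begin{lemma}\label{lem:verify}
Let $\Omega_0\subseteq\Omega$. Suppose that each $\omega\in\Omega_0$ has numbers $w_\omega^-\leqslant w_\omega^+$ and mixed actions $\tau_\omega^\pm$ that keep the state in $\Omega_0$ against every $b$. Suppose also that there are numbers $\psi_\omega^\pm(a,m,\omega')\in[w_{\omega'}^-,w_{\omega'}^+]$ such that, for all $\omega\in\Omega_0$ and $b\in B$,
\begin{equation}\label{eq:general}
w_\omega^\pm=(1-\lambda)\varphi(\omega,\tau_\omega^\pm,b)+\lambda\sum_{a,m}\sum_{\omega'\in\Omega_0}\tau_\omega^\pm(a)\,q(\omega',m\mid\omega,a,b)\,\psi_\omega^\pm(a,m,\omega') .
\end{equation}
Then every $w\in[w_\omega^-,w_\omega^+]$ is pinned at $\omega$ by a two-mode strategy. This remains true if $Y$ sees $X$'s past actions, her signals, and her current mode.
\end{lemma}
\begin{proof}
In mode $\pm$ and state $\omega$, play $\tau_\omega^\pm$. Let $W_t$ equal $w_{\omega_t}^+$ or $w_{\omega_t}^-$, according to the mode in round $t$. Draw the first mode so that $\E W_0=w$. Draw each later mode so that the conditional mean of $W_{t+1}$ is $\psi_{\omega_t}^\pm(a_t,m_t,\omega_{t+1})$. Conditioning on the entire past, the current mode, and $b_t$, we obtain from \eqref{eq:general} that
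\[
(1-\lambda)\,\E\varphi(\omega_t,a_t,b_t)=\E W_t-\lambda\,\E W_{t+1}.
\]
Multiply by $\lambda^t$ and sum.
\end{proof}

In a repeated game, write $\delta=w^+-w^-$ and $\psi^\pm=w^\pm\mp\delta r^\pm$, where $r^\pm(a,m)\in[0,1]$ is the probability of leaving mode $\pm$. Then \eqref{eq:general} becomes
\begin{equation}\label{eq:two}
\varphi(\tau^\pm,b)=w^\pm\pm\mu(\lambda)\,\delta\sum_{a,m}\tau^\pm(a)\,q(m\mid a,b)\,r^\pm(a,m)\qquad(b\in B).
\end{equation}

\begin{lemma}\label{lem:two}
A repeated game has a two-mode $(\varphi,\lambda)$-autocratic strategy if and only if \eqref{eq:two} has a solution with $w^-\leqslant0\leqslant w^+$ and $r^\pm\in[0,1]$.
\end{lemma}
\begin{proof}
Sufficiency is Lemma~\ref{lem:verify}. For necessity, let $V^\pm$ be the value of the strategy started in mode $\pm$, as a function of a deterministic action sequence of $Y$. Put $V_p=pV^++(1-p)V^-$. Let $p_0$ be the initial probability of mode $+$, let $\tau$ be the resulting first mixed action, and let $p_1(b)$ be the probability of mode $+$ after $Y$ plays $b$. Then $V_{p_0}\equiv0$ and $(1-\lambda)\varphi(\tau,b)+\lambda V_{p_1(b)}\equiv0$.

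If $p_1(b)=p_0$ for all $b$, then $\varphi(\tau,\cdot)\equiv0$, and \eqref{eq:two} holds with $\tau^\pm=\tau$ and $w^\pm=0$. Otherwise, $V_p$ is constant for two values of $p$, so $V^\pm$ are constants $w^\pm$. Label the modes so that $w^-\leqslant w^+$. Zero is a convex combination of these constants, and expanding the first round from each mode gives \eqref{eq:two}.
\end{proof}

\begin{remark}\label{rem:reactive}
In a repeated game, a two-mode strategy is two-point: it plays $p\tau^++(1-p)\tau^-$, where $p$ is the probability of mode $+$ given $X$'s history. If $X$ has a channel, then replacing $r^\pm(a,m)$ by its $\tau^\pm$-average $r^\pm(m)$ preserves \eqref{eq:two}. She may then keep a weight $p$ and update it by
\[
p'=p\big(1-r^+(m)\big)+(1-p)\,r^-(m).
\]
The proof of Lemma~\ref{lem:verify} applies with $W_t=p_tw^++(1-p_t)w^-$. If $\delta>0$, then \eqref{eq:two} forces $\tau^+\neq\tau^-$, so $p$ can be read off from the mixed action. For $m=b$, this is a two-point reactive learning strategy of the kind constructed in \citep{DM}.
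\end{remark}

\section{Autocratic strategies with one bit of memory}\label{sec:short}

\subsection{Repeated games with arbitrary monitoring}
For $\tau\in\Delta(A)$, let $\mathcal C(\tau)\subseteq\R^B$ be the convex cone generated by the vectors $q(m\mid a,\cdot)$ with $a\in\supp\tau$ and $m\in M$. It consists of the functions of $Y$'s action that have a non-negative unbiased estimator when $X$ plays $\tau$. Define
\[
\Phi_X^+(w)=\{\tau\mid\varphi(\tau,\cdot)-w\in\mathcal C(\tau)\},\qquad
\Phi_X^-(w)=\{\tau\mid w-\varphi(\tau,\cdot)\in\mathcal C(\tau)\}.
\]
Under perfect monitoring, $\mathcal C(\tau)$ is the non-negative orthant, and $\Phi_X^\pm(0)$ are the sets $\Phi_X^\pm$ of \citep{DM}.

\begin{theorem}\label{thm:main}
In a repeated game with arbitrary monitoring, the following are equivalent:
\begin{enumerate}
\item[(a)] $\varphi\equiv0$ is enforceable by a strategy of arbitrary memory;
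\item[(b)] either $\varphi(\tau,\cdot)\equiv0$ for some $\tau\in\Delta(A)$, or there are $w^-\leqslant0\leqslant w^+$ with $w^-<w^+$ such that $\Phi_X^+(w^+)$ and $\Phi_X^-(w^-)$ are non-empty;
\item[(c)] for every $\lambda'<1$ sufficiently close to $1$, there is a two-mode $(\varphi,\lambda')$-autocratic strategy.
\end{enumerate}
If $X$ has a channel and $\varphi\equiv0$ is $\lambda$-enforceable, then the strategy in (c) exists whenever
\begin{equation}\label{eq:factor}
\frac{\lambda'}{1-\lambda'}\geqslant\frac1\eta\cdot\frac{\lambda}{1-\lambda}.
\end{equation}
\end{theorem}

The idea is that $Y$'s mixed actions enter $X$'s continuation play only through the law of $X$'s signal. A vector of weights on $B$ with some negative entries may still induce a probability distribution on signals, and then it is as good a test as a real mixed action.

\begin{proof}
Clearly (c) implies (a). Assume that $\varphi\equiv0$ is $\lambda$-enforceable. It remains so if we make $Y$ blind. In the blind game, Lemma~\ref{lem:interval} shows that the pinned values form an interval $[w^-,w^+]$ containing $0$. Let $\sigma_X$ pin $w^+$, with first mixed action $\tau^+$. By Lemma~\ref{lem:first},
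\[
F_b=\sum_{a,m}\tau^+(a)\,q(m\mid a,b)\,V(\sigma_X^{a,m},\sigma_Y)
\]
does not depend on $\sigma_Y$, and
\begin{equation}\label{eq:gap}
\varphi(\tau^+,b)-w^+=\mu(\lambda)\,(w^+-F_b).
\end{equation}

Let $y\in\R^B$ satisfy $\sum_by(b)\,q(m\mid a,b)\geqslant0$ for all $a\in\supp\tau^+$ and $m\in M$. The weights $\tau^+(a)\sum_by(b)\,q(m\mid a,b)$ are non-negative, and their sum is $s=\sum_by(b)$. If $s>0$, the lottery over the strategies $\sigma_X^{a,m}$ with these weights, normalized, pins $s^{-1}\sum_by(b)F_b$. This number therefore lies in $[w^-,w^+]$. If $s=0$, all the weights vanish, and $\sum_by(b)F_b=0$. In both cases, \eqref{eq:gap} gives
\[
\sum_by(b)\big(\varphi(\tau^+,b)-w^+\big)\geqslant0 .
\]
By Farkas' lemma, $\tau^+\in\Phi_X^+(w^+)$. Taking $y$ to be a unit vector also shows that $F_b\in[w^-,w^+]$. The same argument at $w^-$ gives $\tau^-\in\Phi_X^-(w^-)$. With $\delta=w^+-w^-$, we thus have
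\begin{equation}\label{eq:range}
0\leqslant\pm\big(\varphi(\tau^\pm,b)-w^\pm\big)\leqslant\mu(\lambda)\,\delta\qquad(b\in B).
\end{equation}
If $\delta=0$, then $w^\pm=0$ and $\varphi(\tau^+,\cdot)\equiv0$. This proves (b).

Now assume (b). In the first case, $X$ can play $\tau$ in every round. In the second, there are $\tau^\pm$ and $\rho^\pm\geqslant0$ with
\[
\pm\big(\varphi(\tau^\pm,b)-w^\pm\big)=\sum_{a,m}\tau^\pm(a)\,q(m\mid a,b)\,\rho^\pm(a,m).
\]
Set $r^\pm=\rho^\pm/(\mu(\lambda')\delta)$. For $\lambda'$ close to $1$, these numbers lie in $[0,1]$, and \eqref{eq:two} holds at $\lambda'$. That condition does not involve $Y$'s signal, so Lemma~\ref{lem:two} gives (c) in the original game.

Finally, suppose that $X$ has a channel, and use the $w^\pm$ and $\tau^\pm$ found in the first part. We may assume that $\delta>0$ and that $\rho^\pm$ depends only on $m$. By \eqref{eq:range}, $Q(m\mid b)\rho^\pm(m)\leqslant\mu(\lambda)\delta$ for all $b$. Hence $\rho^\pm\leqslant\mu(\lambda)\delta/\eta$, and \eqref{eq:factor} gives $r^\pm\leqslant1$.
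\end{proof}

\begin{remark}
Necessity used only a blind opponent, while sufficiency holds against one who sees everything. Enforceability therefore does not depend on what $Y$ observes. For the same reason, Theorem~\ref{thm:main} holds with any number of opponents, with $B$ the set of their action profiles.
\end{remark}

\subsection{Complete monitoring and stochastic games}
We now allow several states and ask when the discount factor can be kept. Fix a transition $(\omega,\omega')$. The \emph{likelihood vector} of a pair $o=(a,m)$ is $\ell_o=(q(\omega',m\mid\omega,a,b))_{b\in B}$, and $|\ell_o|$ is the sum of its entries. We call $o$ an \emph{observation} if $\ell_o\neq0$. Two observations are in the same \emph{class} if their likelihood vectors are proportional.

\begin{definition}\label{def:complete}
The monitoring is \emph{complete} if, for every transition and every class $\Gamma$, there are real numbers $y(b,n)$ such that every observation $o=(a,m)$ satisfies
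\[
\sum_{b,n}y(b,n)\,q(\omega',m,n\mid\omega,a,b)=|\ell_o|\,\mathbf 1_\Gamma(o).
\]
\end{definition}

For blind $Y$, this says that $X$'s minimal sufficient statistic is complete in the sense of Lehmann and Scheff\'e \citep{LS}.

\begin{lemma}\label{lem:cases}
The monitoring is complete if each transition satisfies one of the following:
\begin{enumerate}
\item[(i)] likelihood vectors chosen from distinct classes are linearly independent;
\item[(ii)] the vectors $(q(\omega',m,n\mid\omega,a,b))_{b,n}$, indexed by the observations, are linearly independent;
\item[(iii)] monitoring is public and $|A|=2$.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (i), choose $y\in\R^B$ with $y\cdot\ell_o/|\ell_o|=\mathbf 1_\Gamma(o)$ for all $o$, and use it for every $n$. In case (ii), any right-hand side can be attained. In case (iii), $y(\cdot,m)$ affects only the observations with signal $m$. There are at most two, and their likelihood vectors are proportional or independent, so we can choose $y(\cdot,m)$ as in (i).
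\end{proof}

Case (i) includes every stochastic game in which $X$ sees $Y$'s action. Case (ii) holds if $Y$ sees $X$'s action and signal, and it holds for generic $q$ when $|A||M|\leqslant|B||N|$.

\begin{theorem}\label{thm:complete}
In a stochastic game with complete monitoring, suppose that there is a $(\varphi,\lambda)$-autocratic strategy of arbitrary memory. Then there is a two-mode $(\varphi,\lambda)$-autocratic strategy. More precisely, the set $\Omega_0=\{\omega\mid I_\omega\neq\emptyset\}$ and the intervals $I_\omega=[w_\omega^-,w_\omega^+]$ satisfy the hypotheses of Lemma~\ref{lem:verify}.
\end{theorem}
\begin{proof}
Fix $\omega\in\Omega_0$. Let $\sigma_X$ pin an endpoint of $I_\omega$, with first mixed action $\tau$. Fix $\omega'$ and a class $\Gamma$ for which $s_\Gamma=\sum_{(a,m)\in\Gamma}\tau(a)|\ell_{a,m}|$ is positive. With $y$ as in Definition~\ref{def:complete},
\[
\sum_{(a,m)\in\Gamma}\tau(a)\,|\ell_{a,m}|\,V_{\omega'}\big(\sigma_X^{a,m,\omega'},\sigma_Y\big)=\sum_{b,n}y(b,n)\,F_{b,\omega',n}.
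\]
By Lemma~\ref{lem:first}, the right-hand side does not depend on $\sigma_Y$. Thus, the lottery with probabilities $\tau(a)|\ell_{a,m}|/s_\Gamma$ pins a value $\psi_\Gamma\in I_{\omega'}$. In particular, every state that can follow $\omega$ under $\tau$ lies in $\Omega_0$.

Set $\psi(a,m,\omega')=\psi_\Gamma$ for $(a,m)\in\Gamma$. The remaining values of $\psi$ carry no weight in \eqref{eq:general}, and we choose them arbitrarily in $I_{\omega'}$. On each class, $\ell_o=|\ell_o|\,e_\Gamma$ for a fixed vector $e_\Gamma$. Therefore, for $\omega'\in\Omega_0$,
\[
\sum_nF_{b,\omega',n}=\sum_{\Gamma:\,s_\Gamma>0}e_\Gamma(b)\,s_\Gamma\,\psi_\Gamma=\sum_{a,m}\tau(a)\,q(\omega',m\mid\omega,a,b)\,\psi(a,m,\omega').
\]
The equation in Lemma~\ref{lem:first} is now \eqref{eq:general}, and Lemma~\ref{lem:verify} completes the proof.
\end{proof}

\section{Limits of short memory and computational properties}\label{sec:limits}
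Our first two lower bounds use a strategy that copies the last signal.

\begin{lemma}\label{lem:copy}
Suppose that the players have independent channels and that $A=M$. Suppose that $f:B\to\R$ and $\nu\in\Delta(B)$ satisfy
\[
\sum_mQ(m\mid b')\,\varphi(m,b)=f(b')-\lambda f(b)-(1-\lambda)f(\nu)\qquad(b,b'\in B).
\]
Then $\varphi\equiv0$ is $\lambda$-enforceable, whatever $Y$'s channel is.
\end{lemma}
\begin{proof}
Draw a fictitious action $b_{-1}$ from $\nu$ and a signal $m_{-1}$ from $Q(\cdot\mid b_{-1})$. Play $a_t=m_{t-1}$ in each round. When $Y$ chooses $b_t$, he has received signals only about $a_0,\dots,a_{t-1}$. Hence, given $b_{t-1}$ and $b_t$, the action $a_t$ has law $Q(\cdot\mid b_{t-1})$. It follows that
\[
\E\varphi(a_t,b_t)=\E f(b_{t-1})-\lambda\,\E f(b_t)-(1-\lambda)f(\nu),
\]
and the discounted sum telescopes to zero.
\end{proof}

\subsection{The optimal increase in game length}
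\begin{proposition}\label{prop:sharp}
If $X$ has a channel with $\eta>1/2$, then \eqref{eq:factor} can be replaced by $\lambda'\geqslant\lambda$. For every $\eta\in(0,1/2]$, there is a channel with this value of $\eta$ for which \eqref{eq:factor} is optimal. That is, whenever $\mu(\lambda')<\mu(\lambda)/\eta$, some $\lambda$-enforceable constraint has no two-mode $(\varphi,\lambda')$-autocratic strategy.
\end{proposition}
\begin{proof}
If $\eta>1/2$, choose $b_m$ with $Q(m\mid b_m)>1/2$ for each $m$. The matrix $(Q(m'\mid b_m))_{m,m'}$ is strictly diagonally dominant, so the vectors $Q(m\mid\cdot)$ are linearly independent. By Lemma~\ref{lem:cases} and Theorem~\ref{thm:complete}, two modes suffice at $\lambda$. A solution of \eqref{eq:two} extends to every $\lambda'\geqslant\lambda$ by scaling down $r^\pm$.

For $\eta\leqslant1/2$, take independent channels with $B=\{-1,1\}$, $A=M=\{-1,0,1\}$, $Q(b\mid b)=\eta$, and $Q(0\mid b)=1-\eta$. Choose $\lambda_0\in(0,\lambda)$ with $\mu(\lambda')<\mu(\lambda_0)/\eta$, and let
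\[
\varphi(a,b)=a-\beta(a)\,b,\qquad\beta(\pm1)=\lambda_0,\qquad\beta(0)=\frac{\eta(\lambda-\lambda_0)}{1-\eta}.
\]
Lemma~\ref{lem:copy} applies with $f(b)=\eta b$ and $\nu$ uniform.

Suppose that \eqref{eq:two} has a solution at $\lambda'$. Let $\bar a^\pm$ be the mean of $a$ under $\tau^\pm$, and put $s=\beta(\tau^+)+\beta(\tau^-)>0$. Subtracting the equations for $b=1$ and $b=-1$ gives $2\beta(\tau^\pm)\leqslant\mu(\lambda')\delta\eta$, so $s\leqslant\mu(\lambda')\delta\eta$. Since $\beta(a)\geqslant\lambda_0|a|$, we also have
\[
\delta\leqslant\varphi(\tau^+,1)-\varphi(\tau^-,-1)=\bar a^+-\bar a^--s\leqslant s/\lambda_0-s=s/\mu(\lambda_0).
\]
Together, these give $\mu(\lambda')\geqslant\mu(\lambda_0)/\eta$, a contradiction. Now apply Lemma~\ref{lem:two}.
\end{proof}

\subsection{Necessity of completeness}
\begin{theorem}\label{thm:iff}
For a channel $Q$, the following are equivalent:
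\begin{enumerate}
\item[(a)] the vectors $Q(m\mid\cdot)$ are linearly independent once proportional ones are identified;
\item[(b)] in every repeated game with independent channels in which $X$ has channel $Q$, and for every $\varphi$ and $\lambda$, each $(\varphi,\lambda)$-autocratic strategy can be replaced by a two-mode one.
\end{enumerate}
If (a) fails, there is a counterexample in which $Y$ observes $X$'s actions exactly.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:cases} and Theorem~\ref{thm:complete} show that (a) implies (b). Suppose that (a) fails. Let $R\subseteq\R^M$ be the span of the distributions $Q(\cdot\mid b)$. The vertices $c_1,\dots,c_r$ of the polytope $R\cap\Delta(M)$ span $R$. Suppose that their supports were disjoint. Write $Q(\cdot\mid b)=\sum_i\alpha_i(b)c_i$. Then each $Q(m\mid\cdot)$ would be a multiple of some $\alpha_i$, and the $\alpha_i$ would be independent because $Q$ has rank $r$. This would give (a).

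There are therefore distinct vertices $c,c'$ and a signal $m_0$ with $0<c(m_0)\leqslant c'(m_0)$. Put $v=c-c'$ and $S=\{m\mid v(m)>0\}$, so that $\emptyset\neq S\subseteq\supp c\setminus\{m_0\}$. Since $c$ is a vertex, any vector in $R$ supported in $\supp c$ is a multiple of $c$. Hence no non-zero vector in $R$ is supported in $S$. Equivalently, $R^\perp$ projects onto $\R^S$, so there is $z\in R^\perp$ with $z=1$ on $S$.

Set $\varepsilon=1/(2\|z\|_\infty)\leqslant1/2$ and $\beta=1+\varepsilon z$. Then
\[
\tfrac12\leqslant\beta\leqslant\tfrac32,\qquad\beta-\mathbf 1_S\geqslant\varepsilon,\qquad\sum_mQ(m\mid b)\beta(m)=1\quad(b\in B).
\]
Take $A=M$, $\lambda=\varepsilon/3$, $f(b)=Q(S\mid b)$, any $\nu\in\Delta(B)$, and
\[
\varphi(a,b)=\mathbf 1_S(a)-\lambda\beta(a)f(b)-(1-\lambda)f(\nu).
\]
By Lemma~\ref{lem:copy}, $\varphi\equiv0$ is $\lambda$-enforceable.

Suppose that \eqref{eq:two} has a solution. Write $v=\sum_by(b)Q(\cdot\mid b)$. The entries of $v$ sum to zero, so those of $y$ do too. Multiplying the equation for $\tau^+$ by $y(b)$ and summing gives
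\[
-\lambda\beta(\tau^+)\,v(S)=\mu(\lambda)\,\delta\sum_{a,m}\tau^+(a)\,v(m)\,r^+(a,m)\geqslant-\mu(\lambda)\,\delta\,v(S),
\]
where $v(S)=\sum_{m\in S}v(m)>0$. Thus, for any $b$,
\[
(1-\lambda)\beta(\tau^+)\leqslant\delta\leqslant\varphi(\tau^+,b)-\varphi(\tau^-,b)\leqslant\tau^+(S)+\lambda .
\]
It follows that $\varepsilon\leqslant\beta(\tau^+)-\tau^+(S)\leqslant5\lambda/2=5\varepsilon/6$, which is false. By Lemma~\ref{lem:two}, no two-mode strategy is autocratic.
\end{proof}

\subsection{Infinite memory and undecidability}
In the preceding examples, the copying strategy still has finitely many modes. In general, even that is too much to ask.

\begin{theorem}\label{thm:infinite}
Fix $\lambda\in(0,1)$.
\begin{enumerate}
\item[(a)] There is a repeated game in which $\varphi\equiv0$ is $\lambda$-enforceable, but no finite-mode strategy and no two-point strategy is $(\varphi,\lambda)$-autocratic.
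\item[(b)] If $\lambda$ is rational, there are fixed action sets and a fixed rational monitoring structure for which it is undecidable, given a rational $\varphi$, whether $\varphi\equiv0$ is $\lambda$-enforceable.
\end{enumerate}
Both statements hold with a blind opponent, and both hold with public monitoring.
\end{theorem}

We construct a game in which every autocratic strategy must track the orbit of a vector under given matrices. Let $\{T_s\}$ be a finite family of $d\times d$ matrices, and let $\xi^\circ\in\R^d$. Index the coordinates of $\R^d$ by $2,\dots,d+1$, with the convention that $\zeta_0=\zeta_1=0$ for every $\zeta\in\R^d$. Put $J=\{\pm2,\dots,\pm(d+1)\}$ and $\gamma=1/(4(d+1)^3)$.

An action of $X$ is a pair $a=(i,\xi)$, consisting of an integer \emph{label} $i$ with $|i|\leqslant d+1$ and a \emph{report} $\xi\in\{-1,1\}^d$. Define
\[
k(i,\zeta)=i+\gamma\zeta_{|i|}\quad(\zeta\in\R^d),\qquad h_1(a)=i^2-1,\qquad h_l(a)=(i^2-1)\xi_l\quad(2\leqslant l\leqslant d+1),
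\]
and write $h=(h_1,\dots,h_{d+1})$. Player $Y$ is blind. His actions, the signals they send to $X$, and an auxiliary function $g$ are as follows:
\[
\begin{array}{l|l|l}
\text{action }b&\text{signal of }X&g(a,b)\\\hline
\up&\up&1\\
\down&\down&-1\\
\test_l\ \ (1\leqslant l\leqslant d+1)&\up&1+h_l(a)\\
\step_s&\step_s&k(i,T_s\xi)\\
\seed_j\ \ (j\in J)&j\text{ with probability }j^{-2}\text{, otherwise }0&j^{-2}k(j,\xi^\circ)
\end{array}
\]
Finally, let $\varphi(a,b)=k(a)-\lambda g(a,b)$.

Since $Y$ is blind, his strategies are lotteries over action sequences. Given $\sigma_X$ and a finite sequence $u$ of actions of $Y$, let $x[u]\in\Delta(A)$ be the law of $X$'s next action.

\begin{lemma}\label{lem:track}
A strategy is $(\varphi,\lambda)$-autocratic if and only if $k(x[\varnothing])=0$ and $k(x[ub])=g(x[u],b)$ for all $u$ and $b$. In that case, $h(x[u])=0$ for all $u$.
\end{lemma}
\begin{proof}
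The conditions are sufficient because the discounted sum telescopes to $k(x[\varnothing])$. Conversely, suppose that the strategy is autocratic. Let $w[u]$ be the expected discounted sum of $\varphi$ from the end of $u$ onward, without the factor $1-\lambda$. It does not depend on $Y$'s later actions, because the total is always zero. The function $w$ is bounded, $w[\varnothing]=0$, and
\begin{equation}\label{eq:rec}
w[u]=k(x[u])-\lambda g(x[u],b)+\lambda w[ub].
\end{equation}
The actions $\up$ and $\test_l$ send the same signal, so $w[u\,\up]=w[u\,\test_l]$. Hence $h_l(x[u])=0$ for every $l$. Since $2|k(a)|\leqslant i^2+1=h_1(a)+2$ for all $a$, we get $|k(x[u])|\leqslant1$.

With $b=\up$, \eqref{eq:rec} gives $\sup w\leqslant1-\lambda+\lambda\sup w$, so $w\leqslant1$. With $b=\down$, it gives $w\geqslant-1$. The same two equations now show that
\[
0\leqslant\lambda\big(w[u\,\down]+1\big)=w[u]-k(x[u])=\lambda\big(w[u\,\up]-1\big)\leqslant0 .
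\]
Thus $w[u]=k(x[u])$ for all $u$, and \eqref{eq:rec} gives the result.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $x_\theta\in\Delta(A)$ for $\theta\in J\cup\{0\}$, and put $\bar x_j=j^{-2}x_j+(1-j^{-2})x_0$ for $j\in J$. Suppose that $h(\bar x_j)=0$ and $k(\bar x_j)-k(\bar x_{-j})=2/j$ for all $j\in J$. Then $x_\theta$ uses only the label $\theta$, and all the $x_\theta$ have the same mean report.
\end{lemma}
\begin{proof}
Fix $j\geqslant2$. The hypotheses say that
\begin{equation}\label{eq:rigid}
k(x_j)-k(x_{-j})=2j,\qquad h(x_j)=h(x_{-j})=-(j^2-1)\,h(x_0).
\end{equation}
Since $h_1\geqslant-1$, the mean of $i^2$ under each of $x_j$ and $x_{-j}$ is at most $j^2$. Define
\[
G(a)=2j\,k(a)-\frac{2j\gamma}{j^2-1}\,h_j(a)=2ji+e(a),\qquad e(a)=2j\gamma\Big(\xi_{|i|}-\frac{i^2-1}{j^2-1}\,\xi_j\Big).
\]
We have $e(a)=0$ when $|i|=j$, and $|e(a)|\leqslant2\gamma(d+1)^3=1/2$ always. Therefore,
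\[
\pm G(a)=i^2+j^2-(i\mp j)^2\pm e(a)\leqslant i^2+j^2-\tfrac12\mathbf 1[i\neq\pm j].
\]
Combining this with \eqref{eq:rigid} gives
\[
4j^2=G(x_j)-G(x_{-j})\leqslant4j^2-\tfrac12x_j(i\neq j)-\tfrac12x_{-j}(i\neq-j).
\]
So $x_{\pm j}$ uses only the label $\pm j$. Then \eqref{eq:rigid} gives $h_1(x_0)=-1$, so $x_0$ uses only the label $0$. The equations for $h_2,\dots,h_{d+1}$ in \eqref{eq:rigid} now say that $x_j$, $x_{-j}$, and $x_0$ have the same mean report.
\end{proof}

\begin{lemma}\label{lem:orbit}
The constraint $\varphi\equiv0$ is $\lambda$-enforceable if and only if $T_{s_t}\cdots T_{s_1}\xi^\circ\in[-1,1]^d$ for all $t\geqslant0$ and all $s_1,\dots,s_t$. Under any autocratic strategy, if $X$'s signals so far are $\theta,\step_{s_1},\dots,\step_{s_t}$ with $\theta\in J\cup\{0\}$, then her next action has label $\theta$ and mean report $T_{s_t}\cdots T_{s_1}\xi^\circ$.
\end{lemma}
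\begin{proof}
Take an autocratic strategy. Let $x_\theta$ be the law of $X$'s next action given the stated signals, and put $\zeta=T_{s_t}\cdots T_{s_1}\xi^\circ$. Then $\bar x_j=x[\seed_j\,\step_{s_1}\cdots\step_{s_t}]$. We show by induction on $t$ that
\begin{equation}\label{eq:induct}
k(\bar x_j)=j^{-2}k(j,\zeta)\qquad(j\in J).
\end{equation}
For $t=0$, this follows from Lemma~\ref{lem:track}. If it holds at $t$, then Lemma~\ref{lem:rigid} applies, so the labels are as claimed and there is a common mean report $\zeta'$. Hence $k(\bar x_j)=j^{-2}k(j,\zeta')$ for all $j\in J$, and $\zeta'=\zeta$. In particular, $\zeta\in[-1,1]^d$. Moreover, $g(\bar x_j,\step_s)=j^{-2}k(j,T_s\zeta)$, so Lemma~\ref{lem:track} gives \eqref{eq:induct} at $t+1$.

Conversely, suppose that the orbit lies in $[-1,1]^d$. Let $X$ store a label $i$ and a vector $\zeta$, and let her play $i$ with a random report of mean $\zeta$. She starts with $\zeta=\xi^\circ$ and with $i=\pm1$ equally likely. After the signal $\step_s$, she keeps $i$ and replaces $\zeta$ by $T_s\zeta$. After the signals $\up$, $\down$, and $\theta$, she sets $i$ to $1$, $-1$, and $\theta$, respectively, and resets $\zeta$ to $\xi^\circ$. Given $Y$'s actions $u$, the vector $\zeta$ is deterministic and $\E i^2=1$, so $h(x[u])=0$. Each row of the table now gives $k(x[ub])=g(x[u],b)$. Since $k(x[\varnothing])=0$, Lemma~\ref{lem:track} applies.
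\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
For (a), we use irrational rotation, a classical obstruction in positive realization theory \citep{BF}. Take $d=2$, $\xi^\circ=(1,0)$, and a single matrix, the rotation by $\alpha=\arccos(3/5)$. The ratio $\alpha/\pi$ is irrational, since $2\cos\alpha$ is not an algebraic integer. The orbit lies on the unit circle, so $\varphi\equiv0$ is $\lambda$-enforceable by Lemma~\ref{lem:orbit}.

Suppose that a finite-mode strategy receives the signal $0$ and then $\step$ forever. Its mode follows a finite, time-homogeneous Markov chain. For some integer $p\geqslant1$, the law of the mode after $pt$ steps therefore converges as $t\to\infty$, and so does the mean report. For an autocratic strategy, that mean is $(\cos pt\alpha,\sin pt\alpha)$, which does not converge. Also, the three laws that follow the first signals $0$, $2$, and $3$ have disjoint supports. They cannot lie on a segment, so no two-point strategy is autocratic.

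For (b), we use the undecidability of emptiness for probabilistic automata, in the form proved by Rote \citep[Theorem~1(a)]{Rote}. Given four rational stochastic $7\times7$ matrices $P_s$ and a rational distribution $\pi$, it is undecidable whether some product satisfies $(\pi^\top P_{s_1}\cdots P_{s_t})_1>1/7$. Take $d=8$. Writing vectors as $(p,z)\in\R^7\times\R$, with the usual indexing for $p$, set
\[
\xi^\circ=\big(\pi,\ \pi_1+\tfrac67\big),\qquad T_s(p,z)=\Big(P_s^\top p,\ (P_s^\top p)_1+\tfrac67\textstyle\sum_ip_i\Big).
\]
The orbit leaves $[-1,1]^8$ exactly when such a product exists. The action sets and the monitoring do not depend on the input, so Lemma~\ref{lem:orbit} proves (b).

To obtain public monitoring, identify $M$ with a cyclic group. Add to $X$'s action a key $\kappa\in M$ that does not affect $\varphi$, and announce $m+\kappa$ to both players. Player $X$ can recover $m$. If she uses fresh uniform keys, the announcements tell $Y$ nothing, so an autocratic strategy of the blind game remains autocratic. Conversely, an autocratic strategy of the public game gives one of the blind game when the keys are treated as private randomization. This preserves the finite-mode and two-point properties.
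\end{proof}

\subsection{What can be computed}
\begin{proposition}\label{prop:compute}
Suppose that $q$ and $\varphi$ are rational.
\begin{enumerate}
\item[(a)] In any repeated game, enforceability can be decided in polynomial time.
\item[(b)] Suppose that $X$ has a channel and that $\varphi\equiv0$ is enforceable, but not by a constant mixed action. Then the least discount factor $\lambda_2$ for two-mode strategies can be found in polynomial time. The infimum $\lambda_{\min}$ over all strategies satisfies $\eta\,\mu(\lambda_2)\leqslant\mu(\lambda_{\min})\leqslant\mu(\lambda_2)$.
\item[(c)] In stochastic games with complete monitoring, $\lambda$-enforceability is decidable for rational $\lambda$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (a), we test condition (b) of Theorem~\ref{thm:main}. Its first alternative is a linear program. For the second, given $S\subseteq A$, let $P_S$ be the polyhedron of triples $(\tau,w,\rho)$ with $\tau\in\Delta(S)$, $w\geqslant0$, $\rho\geqslant0$, and
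\[
\varphi(\tau,b)-w=\sum_{a\in S}\sum_m\rho(a,m)\,q(m\mid a,b)\qquad(b\in B).
\]
Start with $S=A$. Repeatedly replace $S$ by the set of actions that have positive probability at some point of $P_S$, until $P_S$ is empty or $S$ is unchanged. This takes $O(|A|^2)$ linear programs. By induction, every $\tau\in\Phi_X^+(w)$ with $w\geqslant0$ gives a point of every $P_S$ encountered. If the final $P_S$ is non-empty, averaging gives a point with $\supp\tau=S$, and hence $\tau\in\Phi_X^+(w)$. This point can be chosen with $w>0$ if any point of $P_S$ has $w>0$. Doing the same for $-\varphi$ decides the condition.

For (b), every solution of \eqref{eq:two} with $w^-\leqslant0\leqslant w^+$ has $\delta>0$. Dividing by $\delta$ turns the problem into a linear program: minimize $\mu$ over $x^\pm\in\R_{\geqslant0}^A$ of equal mass, $v^-\leqslant0\leqslant v^+$ with $v^+-v^-=1$, and $\rho^\pm\in[0,\mu]^M$, subject to
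\[
\varphi(x^\pm,b)=v^\pm\pm\sum_mQ(m\mid b)\rho^\pm(m)\qquad(b\in B).
\]
Any feasible $x^\pm$ have positive mass, because $\varphi(x^+,b)-\varphi(x^-,b)\geqslant1$, so the rescaling can be undone. The bounds on $\lambda_{\min}$ follow from \eqref{eq:factor}.

For (c), Theorem~\ref{thm:complete} reduces the question to a finite system of polynomial equations and inequalities for each choice of $\Omega_0$. Tarski's theorem applies.
\end{proof}

\section{Applications and examples}\label{sec:examples}

\subsection{The donation game with observation errors}
Let $B=M=\{C,D\}$, and suppose that $X$ misreads $Y$'s action with probability $\varepsilon<1/2$. Player $Y$'s signal is arbitrary. The channel is invertible, so the monitoring is complete. Writing $\bar m$ for the signal other than $m$, put
\[
\varphi_\varepsilon(a,m)=\frac{(1-\varepsilon)\varphi(a,m)-\varepsilon\varphi(a,\bar m)}{1-2\varepsilon},
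\]
so that $\varphi(a,b)=\sum_mQ(m\mid b)\varphi_\varepsilon(a,m)$. Condition \eqref{eq:two} for $\varphi$ with noise is then equivalent to \eqref{eq:two} for $\varphi_\varepsilon$ without noise. By Theorem~\ref{thm:complete}, the two constraints are enforceable at exactly the same discount factors.

In the donation game, a cooperator pays $c\in(0,1)$ to give the other player $1$. For $\chi>1$, the relationship $\kappa-\pi_X=\chi(\kappa-\pi_Y)$ between expected payoffs corresponds to
\[
\varphi(a,b)=-(\chi-1)\kappa+(\chi+c)\mathbf 1[a=C]-(1+\chi c)\mathbf 1[b=C].
\]
Let $\kappa_0=\varepsilon(1+\chi c)/\big((1-2\varepsilon)(\chi-1)\big)$. Condition \eqref{eq:two} for $\varphi_\varepsilon$ requires
\[
w^+\leqslant(\chi-1)(1-c-\kappa_0-\kappa),\qquad w^-\geqslant(\chi-1)(\kappa_0-\kappa),\qquad\mu(\lambda)\,\delta\geqslant\frac{1+\chi c}{1-2\varepsilon}.
\]
If the first two are equalities, then the third is also sufficient, with $\tau^+=C$ and $\tau^-=D$. The relationship is therefore $\lambda$-enforceable if and only if
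\[
\kappa_0\leqslant\kappa\leqslant1-c-\kappa_0\qquad\text{and}\qquad\lambda\geqslant\frac{1+\chi c}{(1-2\varepsilon)(\chi+c)}.
\]
Any positive error rate rules out both extortion ($\kappa=0$) and generosity ($\kappa=1-c$). The effect of noise on memory-one strategies was studied in \citep{HRZ,MI,MMI}. The conclusion here holds for strategies of any memory.

\subsection{Monitoring that requires inspection}
Let $A=\{-1,0,1\}$, $B=\{-1,1\}$, and $\varphi(a,b)=2a+b-K$. Suppose that $X$ sees $b$ when she plays the inspection action $a=0$ and sees nothing otherwise. Then $\mathcal C(\tau)$ is the non-negative orthant if $\tau(0)>0$, and it contains only constants if $\tau(0)=0$. Since $\varphi(\tau,\cdot)$ is never constant, both modes must inspect with positive probability. Theorem~\ref{thm:main} shows that $\varphi\equiv0$ is enforceable if and only if $-1<K<1$. Under perfect monitoring, the endpoints are enforceable as well.

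\section{Discussion}
Under imperfect monitoring, the question of memory has two answers. If the game may be made long enough, one bit enforces everything that any strategy can, and the opponent's information is irrelevant. If the discount factor is fixed, one bit suffices under complete monitoring, but there is no general bound on memory and no decision procedure. The game in Theorem~\ref{thm:infinite}(a) with a blind opponent shows both effects. It needs infinite memory at $\lambda$. It also has $\eta=1/9$, so two modes suffice once the expected number of future rounds is multiplied by nine.

Some questions remain. We have proved that completeness is necessary only for independent channels. We do not know whether finitely many modes always suffice at every discount factor strictly above $\lambda_{\min}$. Finally, all of our results concern discounted games with finite action sets and publicly observed states.

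\begin{thebibliography}{99}
\bibitem{PD} W.~H. Press and F.~J. Dyson. Iterated Prisoner's Dilemma contains strategies that dominate any evolutionary opponent. \emph{Proc. Natl. Acad. Sci. USA} 109:10409--10413, 2012.
\bibitem{HTS} C.~Hilbe, A.~Traulsen, and K.~Sigmund. Partners or rivals? Strategies for the iterated prisoner's dilemma. \emph{Games Econ. Behav.} 92:41--52, 2015.
\bibitem{MH} A.~McAvoy and C.~Hauert. Autocratic strategies for iterated games with arbitrary action spaces. \emph{Proc. Natl. Acad. Sci. USA} 113:3573--3578, 2016.
\bibitem{DM} N.~Dimou and A.~McAvoy. Expectation-enforcing strategies for repeated games. arXiv:2511.19828, 2025.
\bibitem{HRZ} D.~Hao, Z.~Rong, and T.~Zhou. Extortion under uncertainty: zero-determinant strategies in noisy games. \emph{Phys. Rev. E} 91:052803, 2015.
\bibitem{MI} A.~Mamiya and G.~Ichinose. Zero-determinant strategies under observation errors in repeated games. \emph{Phys. Rev. E} 102:032115, 2020.
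\bibitem{MMI} A.~Mamiya, D.~Miyagawa, and G.~Ichinose. Conditions for the existence of zero-determinant strategies under observation errors in repeated games. arXiv:2105.03951, 2021.
\bibitem{UT} M.~Ueda and T.~Tanaka. Linear algebraic structure of zero-determinant strategies in repeated games. \emph{PLOS ONE} 15:e0230973, 2020.
\bibitem{U22} M.~Ueda. Necessary and sufficient condition for the existence of zero-determinant strategies in repeated games. \emph{J. Phys. Soc. Jpn.} 91:084801, 2022.
\bibitem{Pal} M.~Palasciano. Autocratic strategies of multi-state games. arXiv:2012.14566, 2020.
\bibitem{M25} A.~McAvoy, U.~Madhushani Sehwag, C.~Hilbe, K.~Chatterjee, W.~Barfuss, Q.~Su, N.~E. Leonard, and J.~B. Plotkin. Unilateral incentive alignment in two-agent stochastic games. \emph{Proc. Natl. Acad. Sci. USA} 122:e2319927121, 2025.
\bibitem{U26} M.~Ueda. Feedback autocratic strategies in stochastic games. arXiv:2610.36683, 2026.
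\bibitem{Kan} A.~Kangas. Strategic exit and unilateral control. arXiv:2607.21898, 2026.
\bibitem{APS} D.~Abreu, D.~Pearce, and E.~Stacchetti. Toward a theory of discounted repeated games with imperfect monitoring. \emph{Econometrica} 58:1041--1063, 1990.
\bibitem{Pic} M.~Piccione. The repeated prisoner's dilemma with imperfect private monitoring. \emph{J. Econ. Theory} 102:70--83, 2002.
\bibitem{EV} J.~C. Ely and J.~V\"alim\"aki. A robust folk theorem for the prisoner's dilemma. \emph{J. Econ. Theory} 102:84--105, 2002.
\bibitem{EHO} J.~C. Ely, J.~H\"orner, and W.~Olszewski. Belief-free equilibria in repeated games. \emph{Econometrica} 73:377--415, 2005.
\bibitem{Kandori} M.~Kandori. Weakly belief-free equilibria in repeated games with private monitoring. \emph{Econometrica} 79:877--892, 2011.
\bibitem{LS} E.~L. Lehmann and H.~Scheff\'e. Completeness, similar regions, and unbiased estimation: Part I. \emph{Sankhy\=a} 10:305--340, 1950.
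\bibitem{BF} L.~Benvenuti and L.~Farina. A tutorial on the positive realization problem. \emph{IEEE Trans. Automat. Control} 49:651--664, 2004.
\bibitem{Rote} G.~Rote. Probabilistic finite automaton emptiness is undecidable for a fixed automaton. arXiv:2412.05198, 2024.
\end{thebibliography}

\end{document}
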